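# Bispecial Sturmian words and addition with carry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fici proved that the bispecial finite Sturmian words are exactly the Christoffel words, primitive or not, with their first and last letters deleted. We give a one-page proof from the definitions. Being bispecial says that certain integers attached to the prefixes of the word add like remainders modulo $n$, with a carry of $0$ or $n$. Comparing their first maximum with their first minimum shows that they are remainders, which is the definition of a Christoffel word. The Berstel–de Luca theorem, on which the earlier proof depends, follows as a corollary.

## 1. The theorem

All words are finite words over $\{a,b\}$. We write $|u|$ for the length of $u$, and $|u|_x$ for the number of occurrences of the letter $x$ in $u$.

A word is *balanced*, or *Sturmian*, if any two of its factors $u,u'$ of equal length satisfy $\bigl||u|_b-|u'|_b\bigr|\le 1$. A word $w$ is *bispecial* if $aw$, $bw$, $wa$ and $wb$ are all balanced. It is *strictly bispecial* if $awa$, $awb$, $bwa$ and $bwb$ are all balanced.

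Let $p,q$ be positive integers, not necessarily coprime, and let $n=p+q$. As in [7], the two *Christoffel words* of the pair $(p,q)$ have length $n$ and are defined as follows.

* The $k$-th letter of the *lower* word is $a$ if $(kq \bmod n)>((k-1)q \bmod n)$, and $b$ otherwise.
* The $k$-th letter of the *upper* word is $a$ if $(kp \bmod n)<((k-1)p \bmod n)$, and $b$ otherwise.

They are called *primitive* when $\gcd(p,q)=1$.

**Theorem** (Fici [7, Theorem 3.11]). *A word $w$ is bispecial if and only if $xwy$ is a Christoffel word for some letters $x,y$.*

### Previous work

De Luca and Mignosi [4] proved that the strictly bispecial words are the *central* words, those with two coprime periods $s,t$ and length $s+t-2$. Berstel and de Luca [1] proved that these are the words $w$ for which some $xwy$ is a primitive Christoffel word. Fici [7] extended this to the theorem above. He deduced the number of bispecial words and a description of the minimal unbalanced words. The latter are studied further in [5, 6].

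The only earlier proof of the theorem that I know is Fici's, which is essentially the same in the conference and journal versions of [7]. It uses the two results just quoted, together with four more:

* a bispecial word is strictly bispecial exactly when it is a palindrome [4];
* $aw$ and $bw$ are both balanced exactly when $w$ is a prefix of a central word [3];
* the central words are the powers of a letter and the words $PabQ=QbaP$ with $P,Q$ palindromes [3];
* the longest proper palindromic suffix of a central word has no internal occurrence.

From these, one direction is proved by computing palindromic closures. The other is proved by a case analysis that starts from the longest palindromic border.

### What is new

The contribution of this note is the proof in Section 2. It uses none of the results above and no other theorem on words. In particular, it does not assume that balanced words can be extended or that they code straight lines. It needs no induction, periods or palindromes, and it treats primitive and non-primitive words together. The new steps are the reformulation of "bispecial" as the carry condition $(*)$ and the short extremal argument that solves $(*)$.

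Some ingredients have precedents. Giving the letters the values $q$ and $-p$ is the standard labelling of a Christoffel path; see [2]. The half $i>j$ of $(*)$ is, after a change of variables, the "nearly linear" condition by which Graham, Lin and Lin [8] characterized the initial segments of the sequences $\lfloor k\alpha\rfloor$. We do not use their theorem. Evaluating an almost additive function at its extrema is also a familiar device.

## 2. The proof

### Restating the definitions

Given positive integers $p,q$ and $n=p+q$, define the *value* of a word $u$ to be

$$q|u|_a-p|u|_b\;=\;q|u|-n|u|_b .$$

Every word of length $k$ has value congruent to $kq\equiv -kp \pmod n$. A word is balanced exactly when its factors of equal length differ in value by at most $n$.

For $k=0,\dots,n$, the sequences $kq \bmod n$ and $-(kp \bmod n)$ both go from $0$ to $0$ by steps $+q$ and $-p$. By definition, they are the prefix values of the lower and the upper Christoffel word, respectively. A word is determined by its prefix values. Hence a word of length $n$ is the lower word exactly when all its prefix values lie in $[0,n)$, and it is the upper word exactly when they all lie in $(-n,0]$. Both words have value $0$, so they contain $p$ letters $a$ and $q$ letters $b$. The lower word has the form $a\cdots b$, and the upper word has the form $b\cdots a$.

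Now fix any word $w$ and put

$$p=|w|_a+1,\qquad q=|w|_b+1,\qquad n=|w|+2,\qquad K=\{1,\dots,n-1\}.$$

This is the only pair $(p,q)$ for which some $xwy$ can be a Christoffel word. The words $awb$ and $bwa$ have value $0$.

For $k\in K$, let $r_k$ be the value of the prefix of length $k$ of $awb$. The corresponding prefix of $bwa$ has value $r_k-n$. So some $xwy$ is a Christoffel word if and only if

$$\text{all } r_k \text{ lie in } [0,n),\qquad\text{or}\qquad \text{all } r_k \text{ lie in } (0,n]. \tag{R}$$

The first alternative says that $awb$ is the lower word, and the second says that $bwa$ is the upper word.

We show that both "$w$ is bispecial" and (R) are equivalent to the *carry condition*

$$r_j+r_{i-j}-r_i\in\{0,n\}\qquad\text{for all distinct } i,j\in K, \tag{$*$}$$

where subscripts are read modulo $n$.

### Step 1: $w$ is bispecial if and only if $(*)$ holds

The nonempty factors of $w$ occupy the positions $j+1,\dots,i$ of $awb$, for $j<i$ in $K$. Such a factor has length $k=i-j$ and value $r_i-r_j$.

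Apart from factors of $w$, the only factors of length $k$ of $aw$ and $bw$ are their two prefixes. These have values $r_k$ and $r_k-n$. An integer congruent to $r_k$ modulo $n$ is within $n$ of both values only if it equals one of them. Therefore $aw$ and $bw$ are both balanced if and only if

$$r_i-r_j\in\{r_{i-j},\ r_{i-j}-n\}\qquad\text{for all } j<i \text{ in } K.$$

Likewise, the suffixes of length $k$ of $wb$ and $wa$ have values $-r_{n-k}$ and $n-r_{n-k}$, because $awb$ has value $0$. Therefore $wb$ and $wa$ are both balanced if and only if

$$r_i-r_j\in\{-r_{j-i},\ n-r_{j-i}\}\qquad\text{for all } j<i \text{ in } K.$$

The first display is $(*)$ for the pair $(i,j)$, and the second is $(*)$ for the pair $(j,i)$.

### Step 2: (R) implies $(*)$

Since $r_k\equiv kq \pmod n$, the integer $r_j+r_{i-j}-r_i$ is a multiple of $n$. Under either alternative of (R), it lies strictly between $-n$ and $2n$. So it is $0$ or $n$.

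### Step 3: $(*)$ implies (R)

Let $r_i=M$ be the **first** maximum and $r_j=m$ the **first** minimum of the sequence $r_1,\dots,r_{n-1}$. If $i=j$, then every $r_k$ equals $r_1=q$, and (R) holds. Otherwise, $(*)$ for the pairs $(i,j)$ and $(j,i)$ gives

$$m\;\ge\; M-r_{i-j}\;\ge\;0\qquad\text{and}\qquad n-M\;\ge\; r_{j-i}-m\;\ge\;0 .$$

Thus all $r_k$ lie in $[0,n]$.

* If $i>j$, then $0<i-j<i$, so $r_{i-j}<M$ and hence $m>0$.
* If $j>i$, then $0<j-i<j$, so $r_{j-i}>m$ and hence $M<n$.

In both cases (R) holds. This proves the theorem. $\qquad\blacksquare$

**Examples.** For $w=ababaaba$ we have $(p,q)=(6,4)$ and $r=(4,8,2,6,0,4,8,2,6)$. The maximum comes first, and $awb$ is a lower Christoffel word. For $w=ab$ we have $(p,q)=(2,2)$ and $r=(2,4,2)$. The minimum comes first, and $bwa=baba$ is an upper Christoffel word.

## 3. Consequences

This section is not needed for the theorem. It shows that the same numbers $r_k$ also give the Berstel–de Luca theorem and Fici's enumeration.

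**Proposition.** *Let $w$ be bispecial, with $p=|w|_a+1$ and $q=|w|_b+1$. Then $awa$ and $bwb$ are balanced. Each of $awb$ and $bwa$ is balanced if and only if it is a Christoffel word. Both are Christoffel words if and only if $\gcd(p,q)=1$.*

*Proof.* Take two occurrences in $xwy$ of factors of the same length $k\in K$. Unless one is the prefix and the other is the suffix, they lie together in one of the balanced words $xw$ and $wy$. So only the prefix and the suffix need to be compared.

Put $s_k=r_k+r_{n-k}$. The value of the prefix minus the value of the suffix is

$$s_k\ \text{ for } awb,\qquad s_k-n\ \text{ for } awa \text{ and } bwb,\qquad s_k-2n\ \text{ for } bwa .$$

Now $s_k$ is a multiple of $n$, and (R) holds. Hence $s_k=0$ if $r_k=0$, $s_k=2n$ if $r_k=n$, and $s_k=n$ otherwise.

It follows that $awa$ and $bwb$ are balanced. The word $awb$ is balanced exactly when no $r_k$ equals $n$, which is the first alternative of (R). The word $bwa$ is balanced exactly when no $r_k$ equals $0$, which is the second. Both alternatives hold exactly when $n\nmid kq$ for all $k\in K$, that is, when $\gcd(p,q)=\gcd(n,q)=1$. $\qquad\blacksquare$

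**Corollary 1** (Berstel–de Luca [1], in the form of [7, Theorem 3.8]). *A word $w$ is strictly bispecial if and only if $xwy$ is a primitive Christoffel word for some letters $x,y$.*

*Proof.* Either condition implies that $w$ is bispecial. For bispecial $w$, each is equivalent to $\gcd(p,q)=1$ by the Proposition. $\qquad\blacksquare$

**Corollary 2** (Fici [7]). *For $n\ge2$ there are exactly $2(n-1)-\varphi(n)$ bispecial words of length $n-2$, where $\varphi$ is Euler's totient function.*

*Proof.* Fix $q\in\{1,\dots,n-1\}$. By the theorem, the bispecial words of length $n-2$ with $q-1$ letters $b$ are obtained by deleting the end letters of the two Christoffel words of $(n-q,q)$. By the Proposition, the two resulting words coincide exactly when $\gcd(n,q)=1$. Summing over $q$ gives the formula. $\qquad\blacksquare$
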